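\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\calE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\sc An elementary proof of the finiteness theorems for Newtonian
self-gravitating spherically symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of Heinzle, Rendall and Uggla
on the finiteness of the mass and radius of spherical steady states of
the Vlasov-Poisson system. If the support were unbounded, then the mass
function in the first theorem, and a weighted mass function in the
second, would blow up at a finite radius. The argument uses only
one-variable calculus and requires no information about the rate of
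decay of solutions.
\end{abstract}

\section{Introduction}
\label{introduction}

This paper concerns the spatial extent of static, spherically symmetric
solutions of the Vlasov-Poisson system. Such solutions serve as models
of star clusters and galaxies, in which close encounters are rare and
each star moves in the mean field of all the others~\cite{binney}.

The unknowns are a phase space density $f({\bf x},{\bf v})\geq 0$ and a
potential $V(r)$, where $r=|{\bf x}|$. In units in which the
gravitational constant is one, they satisfy
\begin{equation}\label{vp}
{\bf v}\cdot\nabla_{\bf x}f-\nabla V\cdot\nabla_{\bf v}f=0\:,\qquad
\Delta V=4\pi\rho\:,\qquad \rho=\int f\,d^3{\bf v}\:.
\end{equation}
Given a cut-off energy $E_0$, let $\omega=E_0-V$ be the relative
potential. The binding energy $\calE=\omega-\frac12|{\bf v}|^2$ and the
angular momentum $L=|{\bf x}\times{\bf v}|$ are constants of the motion.
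One therefore solves the first equation by taking $f$ to be a function
of $\calE$ and $L$ which vanishes for $\calE\leq 0$. The density becomes
a function of $r$ and $\omega$, and what is left of~(\ref{vp}) is
\begin{equation}\label{reduced}
m'=4\pi r^2\rho(r,\omega)\:,\qquad \omega'=-\frac{m}{r^2}\:,
\end{equation}
where $m(r)$ is the mass within the radius $r$. The matter ends at the
radius $R\leq\infty$ at which $\omega$ reaches zero. The problem is to
decide whether $R$ and the total mass are finite.

For distribution functions $\phi(\calE)L^{2l}$ the answer depends on a
polytropic index $n(\omega)$, defined in Section~\ref{distf}. When $n$
is constant, the solutions with a regular centre have finite radius
precisely for $n<5+3l$, see~\cite{batt}. Rein and Rendall~\cite{rr00}
proved finiteness for models which behave near the cut-off like a
polytrope with $n<3+l$. Heinzle, Rendall and Uggla~\cite{hru} obtained
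two theorems for a general index function. The first applies to all
solutions and requires $n\leq 3+l$ for small $\omega$. The second
applies to solutions with a regular centre and requires $n\leq 5+3l$ up
to the central value of $\omega$. Their proof studies a
three-dimensional flow on a cube, using centre manifolds, the blow-up of
a degenerate line of fixed points, and several invariant regions.
Ramming and Rein~\cite{ramming} later gave a short argument for
densities with $\rho\geq c\,r^{2l}\omega^{n_0+l}$ near $\omega=0$, where
$n_0<3+l$ and $l>-1/2$. It reaches neither the endpoint of the first
theorem nor the range of the second.

For perfect fluids, which correspond to $l=0$, the range up to $n=5$ has
also been treated by Simon~\cite{simon} and Heinzle~\cite{heinzle} by
means of Pohozaev's identity~\cite{pohozaev}. The difficulty in that
approach is a boundary term at infinity. In~\cite{heinzle} it is removed
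by fall-off conditions which presuppose finite mass. As explained there,
these conditions are avoided in~\cite{simon} under a pointwise
restriction on the derivative of the equation of state. More generally,
the principle that positivity of a Pohozaev function forces a radial
solution to have a zero is familiar from the theory of the equation
$\Delta u+K(r)u^p=0$, see~\cite{dingni,kny,kyy}.

Here we prove both theorems of~\cite{hru}, for all $l>-1$ and including
the endpoints, directly from~(\ref{reduced}). We use three known
ingredients. The first is the inequality $m\leq r\omega$ for infinitely
extended solutions, which is contained in the proof of Lemma~3.2
of~\cite{rr00}. The second is the use of a superlinear differential
inequality to exclude positive solutions, as in Atkinson's oscillation
theorem~\cite{atkinson}; our proof of the first theorem is a version of
that classical argument. The third is a Pohozaev function $P$, which has
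the same sign as the function $\Phi$ of~\cite{hru}. The step that we
have not found in the literature is the way they are combined for the
second theorem. We observe that $P$ is the numerator of the derivative
of
\[
W=\frac{m}{(r\omega)^{3+2l}}\:,
\]
and that $m\leq r\omega$ turns this relation into a superlinear
differential inequality for $W$. No limit set and no boundary term at
infinity has to be examined.

Section~\ref{distf} fixes the class of distribution functions.
Section~\ref{analysis} contains the elementary properties of solutions
and the identity for $P$, and the two theorems are stated and proved in
Section~\ref{finiteness}. Some by-products are collected in
Section~\ref{outlook}. The appendices verify the regularity of the
density and discuss the hypotheses of the second theorem.

\section{Distribution functions}
\label{distf}

Let $l>-1$ and
\begin{equation}\label{ansatz}
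f=\begin{cases}\phi(\calE)\,L^{2l} & (\calE>0)\\
0 & (\calE\leq 0)\:.\end{cases}
\end{equation}
Throughout, $\phi\in C^1(0,\infty)$ is non-negative, is integrable on
$(0,1)$, and does not vanish identically on any interval $(0,\epsilon)$.
These conditions follow from those of~\cite{hru}, where the last one is
implicit in the requirement that the index be defined for small
$\omega$.

Set
\[
a=3+2l>1\:.
\]
Integrating~(\ref{ansatz}) in polar coordinates in velocity space gives
$4\pi r^2\rho=r^{a-1}g(\omega)$ for $\omega>0$, where
\begin{equation}\label{g}
g(\omega)=c_l\int_0^\omega\phi(\calE)\,(\omega-\calE)^{l+1/2}\,d\calE
\end{equation}
and $c_l>0$ is a constant. The function $g$ is positive and $C^1$ on
$(0,\infty)$, and it is integrable near zero; see
Appendix~\ref{regularity}. Nothing else about~(\ref{g}) enters the
proofs. As in~\cite{hru}, the polytropic index $n(\omega)$ is defined by
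\begin{equation}\label{index}
n(\omega)+l=\frac{d\log g}{d\log\omega}\:.
\end{equation}
The polytrope $\phi\propto\calE^{n-3/2}$ has the constant index $n$.

\section{Analysis of the radial equations}
\label{analysis}

The system~(\ref{reduced}) now reads
\begin{equation}\label{system}
m'=r^{a-1}g(\omega)\:,\qquad \omega'=-\frac{m}{r^2}\:.
\end{equation}
By a \emph{solution} we mean a pair of positive functions $m,\omega$
which satisfies~(\ref{system}) on an interval $(r_-,R)$,
$0\leq r_-<R\leq\infty$, and cannot be continued as such beyond $R$. No
condition is imposed at $r_-$, so all the interior orbits of~\cite{hru}
are included. The function $m$ increases and $\omega$ decreases. The
total mass is $M=\lim_{r\to R}m(r)$.

A solution is \emph{regular} if $r_-=0$ and if $m\to 0$ and
$\omega\to\omega_c<\infty$ as $r\to 0$. This is the case, in particular,
when $V$ is $C^1$ up to the centre. For a regular solution the first
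equation in~(\ref{system}) gives
\begin{equation}\label{centre}
m'=O(r^{a-1})\:,\qquad m=O(r^a)\qquad (r\to 0)\:.
\end{equation}

\begin{lemma}\label{basic}
Every solution has the following properties.
\begin{itemize}
\item[(i)] If $R=\infty$, then $m\leq r\omega$.
\item[(ii)] $\omega\to 0$ as $r\to R$.
\item[(iii)] If $R<\infty$, then $M<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\omega$ is positive and $m$ increases,
\[
\omega(r)\geq\int_r^\infty\frac{m(s)}{s^2}\,ds\geq\frac{m(r)}{r}\:.
\]

(ii) Otherwise $\omega$ and $g(\omega)$ have finite positive limits. If
$R<\infty$, so does $m$, and the solution can be continued. If
$R=\infty$, then $m$ grows like $r^a$, which contradicts~(i).

(iii) By~(\ref{system}), $(m^2)'=-2r^{a+1}g(\omega)\,\omega'$. Hence,
for any $r_1\in(r_-,R)$,
\[
M^2\leq m(r_1)^2+2R^{a+1}\int_0^{\omega(r_1)}g(s)\,ds<\infty\:.\qedhere
\]
\end{proof}

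Thus $R$ is the radius of the support, and a solution with $R<\infty$
joins on to a vacuum exterior of finite mass. The case $R=\infty$ will
be excluded by the following standard fact.

\begin{lemma}\label{blowup}
Let $c>0$, $r_1>0$ and $\sigma>1$. No positive $C^1$ function $y$ on
$[r_1,\infty)$ satisfies $y'\geq c\,y^\sigma/r$.
\end{lemma}

\begin{proof}
The function $y^{1-\sigma}+c(\sigma-1)\log r$ would be non-increasing
and would tend to $+\infty$.
\end{proof}

We now define
\begin{equation}\label{defs}
h=r\omega\:,\qquad W=\frac{m}{h^a}\:,\qquad P=h\,m'-a\,m\,h'\:,
\end{equation}
so that, by the quotient rule,
\begin{equation}\label{Wprime}
W'=\frac{P}{h^{a+1}}\:.
\end{equation}
The reason for this choice is that $W$ is constant for the well-known
explicit solutions of index $5+3l$, see~(\ref{plummer}) below.

\begin{proposition}\label{identity}
Every solution satisfies
\begin{equation}\label{Pprime}
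P'=\big(5+3l-n(\omega)\big)\,\frac{m\,m'}{r}\:.
\end{equation}
If the solution is regular, then $P\to 0$ as $r\to 0$.
\end{proposition}

\begin{proof}
Equations~(\ref{system}) and~(\ref{index}) give
\[
h'=\frac{h-m}{r}\:,\qquad h''=-\frac{m'}{r}\:,\qquad
h\,m''=\frac{m'}{r}\,\big[(a-1)h-(n+l)m\big]\:.
\]
Therefore
\begin{align*}
P'&=h\,m''-(a-1)\,h'm'-a\,m\,h''\\
&=\frac{m'}{r}\,\big[(a-1)h-(n+l)m-(a-1)(h-m)+am\big]\\
&=(2a-1-l-n)\,\frac{m\,m'}{r}\:,
\end{align*}
and $2a-1-l=5+3l$. For a regular solution, (\ref{centre}) shows that $m$
and $m'$ tend to zero at the centre, while $h$ and $h'=\omega-m/r$
remain bounded. Hence $P\to 0$.
\end{proof}

\section{Finiteness of radius and mass}
\label{finiteness}

The first result is Theorem~5.1 of~\cite{hru}.

\begin{theorem}\label{theorem1}
Suppose that $n\leq 3+l$ on some interval $(0,\omega_0]$. Then $R$ and
$M$ are finite for every solution.
\end{theorem}

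\begin{proof}
Assume that $R=\infty$ and fix $r_1>r_-$. By~(\ref{index}), the positive
continuous function $g(\omega)/\omega^a$ is non-increasing on
$(0,\omega_0]$. It therefore has a lower bound $c>0$ on
$(0,\omega(r_1)]$. By Lemma~\ref{basic}(i),
\[
m'\geq c\,r^{a-1}\omega^a\geq c\,\frac{m^a}{r}\qquad(r\geq r_1)\:.
\]
This contradicts Lemma~\ref{blowup}. Hence $R<\infty$, and $M<\infty$ by
Lemma~\ref{basic}(iii).
\end{proof}

The second result is Theorem~5.2 of~\cite{hru}. Its hypotheses are
spelled out there in Proposition~4.4, from which it is deduced: the
bound $n\leq 5+3l$ holds on the whole interval below $\omega_c$, and
$n\not\equiv 5+3l$ near $\omega=0$. Part~(i) below contains this
statement, and part~(ii) identifies the only exception. The shorter
wording of Theorem~5.2 in~\cite{hru} has to be understood in this sense;
see Appendix~\ref{hypotheses}.

\begin{theorem}\label{theorem2}
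Consider a regular solution with central value $\omega_c$, and suppose
that $n\leq 5+3l$ on $(0,\omega_c)$.
\begin{itemize}
\item[(i)] If $n\not\equiv 5+3l$ on $(0,\omega_c)$, then $R$ and $M$
are finite.
\item[(ii)] If $n\equiv 5+3l$ on $(0,\omega_c)$, then $R=\infty$ and $M$
is finite.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{identity}, $P$ starts from zero and is
non-decreasing. By Lemma~\ref{basic}(ii), $\omega$ takes every value in
$(0,\omega_c)$, so $P'>0$ somewhere. Hence $P(r_1)>0$ for some $r_1>0$.

Assume that $R=\infty$. Then $m\leq h$ by Lemma~\ref{basic}(i), that is,
$W\leq h^{-(a-1)}$. With $\sigma=(a+1)/(a-1)>1$,
equation~(\ref{Wprime}) yields
\begin{equation}\label{key}
W'=\frac{P}{h^{a+1}}\geq P(r_1)\,W^\sigma\qquad(r\geq r_1)\:.
\end{equation}
This contradicts Lemma~\ref{blowup} with $c=r_1P(r_1)$. Hence
$R<\infty$, and $M<\infty$ by Lemma~\ref{basic}(iii).

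(ii) Here $P\equiv 0$, so $W$ is a positive constant. Integrating
$(\omega^{1-a})'=(a-1)\,W r^{a-2}$ we obtain
\begin{equation}\label{plummer}
\omega=\big(\omega_c^{\,1-a}+W r^{a-1}\big)^{-1/(a-1)}\:.
\end{equation}
Thus $R=\infty$ by Lemma~\ref{basic}(ii). Moreover $h=r\omega$ is
bounded, and so is $m=Wh^a$.
\end{proof}

\section{Conclusions and outlook}
\label{outlook}

Both theorems follow from one mechanism. For an infinitely extended
solution the inequality $m\leq r\omega$ forces an increasing quantity to
blow up. This quantity is $m$ when $n\leq 3+l$, and it is $W$ when
$n\leq 5+3l$. The endpoints need no separate treatment: for instance,
(\ref{key}) applies unchanged when $n$ tends to $5+3l$ as $\omega\to 0$,
or equals $5+3l$ for all small $\omega$. We close with three remarks.

First, the proof that $R<\infty$ in Theorem~\ref{theorem1} uses only
that $g$ is positive and continuous, that
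$g(\omega)\geq c\,\omega^{3+2l}$ near zero, and that
$\omega'\leq -m/r^2$. It therefore also proves Lemma~3.1
of~\cite{ramming}, on which the Newtonian and relativistic results of
that paper rest, and extends it to the endpoint exponent. The second of
the two estimates used there, which depends on the monotonicity of $g$,
is not needed.

Secondly, regularity at the centre enters Theorem~\ref{theorem2}(i) only
through the initial sign of $P$. An arbitrary solution has finite radius
and mass if $P(r_1)>0$ at some radius $r_1$ and $n\leq 5+3l$ on
$(0,\omega(r_1))$. This applies to the solutions which start with $m=0$
and finite $\omega$ at a radius $r_->0$, the orbits from $L_1$
in~\cite{hru}, since for these $P=hm'>0$ at $r_-$.

Thirdly, the argument bounds the radius. In the situation just
described, integrating only up to $R$ in the proof of
Lemma~\ref{basic}(i) gives $(1-r/R)\,m\leq h$. In place of~(\ref{key})
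we get $W'\geq P(r_1)(1-r/R)^\sigma W^\sigma$. By Bernoulli's inequality
the integral of $(1-r/R)^\sigma$ over $(r_1,R)$ is at least
$R/(\sigma+1)-r_1$, and therefore
\[
R\leq(\sigma+1)\left(r_1+
\frac{W(r_1)^{1-\sigma}}{(\sigma-1)\,P(r_1)}\right),
\qquad \sigma=\frac{2+l}{1+l}\:.
\]

The identity~(\ref{Pprime}) depends on the exact form of the Newtonian
equations. Whether $W$ has a useful counterpart for the Einstein-Vlasov
system is left open.

\appendix

\section{Properties of $g(\omega)$}
\label{regularity}

Put $\mu=l+1/2>-1$. The function $g$ is positive because $\phi$ is
continuous, non-negative and not identically zero on $(0,\omega)$. For
$\omega>b>0$ we split the integral~(\ref{g}) at $b$:
\[
\frac{g(\omega)}{c_l}=\int_0^b\phi(\calE)(\omega-\calE)^\mu\,d\calE
+(\omega-b)^{\mu+1}\int_0^1\phi\big(b+(\omega-b)x\big)(1-x)^\mu\,dx\:.
\]
Let $\omega$ range over a compact subset of $(b,\infty)$. The first
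integrand and its $\omega$-derivative are then bounded by a multiple of
$\phi(\calE)$, and the second integrand and its $\omega$-derivative by a
multiple of $(1-x)^\mu$. By dominated convergence $g$ is $C^1$ on
$(b,\infty)$, and $b>0$ is arbitrary. Finally, by Fubini's theorem,
\[
\int_0^\omega g(s)\,ds=\frac{c_l}{\mu+1}\int_0^\omega
\phi(\calE)(\omega-\calE)^{\mu+1}\,d\calE<\infty\:.
\]

\section{The hypotheses of Theorem~\ref{theorem2}}
\label{hypotheses}

The statement of Theorem~5.2 in~\cite{hru} asks that $n\leq 5+3l$ for
small $\omega$ and that $\omega_c\leq\omega_{\rm crit}$, where
$\omega_{\rm crit}=\sup\{\omega\,|\,n(\omega)\leq 5+3l\}$. Two
conditions which are assumed in its proof are left tacit in this
wording, and the statement is false without them.

First, the critical polytrope must be excluded, since the
solution~(\ref{plummer}) has infinite radius. For $l=0$ this is the
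Plummer model.

Secondly, $\omega_{\rm crit}$ must be read as the right endpoint of the
largest interval $(0,\omega)$ on which $n\leq 5+3l$. To see this, take
$l=0$. The functions
\[
\omega=(1+r^2)^{-1/3}\:,\qquad m=\tfrac23\,r^3(1+r^2)^{-4/3}
\]
form a regular solution with $\omega_c=1$ and $R=M=\infty$ whenever
$g(\omega)=\frac29\,\omega^4+\frac{16}{9}\,\omega^7$ on $(0,1]$. This
$g$ arises from $\phi=A\,\calE^{5/2}+B\,\calE^{11/2}$ on $(0,1]$, with
suitable constants $A,B>0$. Extend $\phi$ to a smooth non-negative
function which vanishes for $\calE\geq 2$. Then $n\to 4$ as
$\omega\to 0$ and $n\to 1/2$ as $\omega\to\infty$. The supremum over all
$\omega$ with $n(\omega)\leq 5$ is thus infinite, and it would not
exclude this solution.

\end{document}
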